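\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\times}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}

\begin{document}
\title[Double curves of immersed surfaces]
{Double curves of immersed surfaces and their dual complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalm\'ar characterized the systems of paired disjoint circles in $S^2$ which are
the double curves of a generic immersion into $\R^3$. We treat all closed oriented
surfaces and allow triple points. A diagram of double curves is realizable in $\R^3$
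after adding handles to its regions if and only if an associated square complex is
simply connected. The mod $2$ form of this condition extends Kalm\'ar's criterion and
characterizes realizability in $\Z_2$-homology spheres. Without triple points it
characterizes realizability in $\R^3$ for all unions of spheres and tori, and for no
other surface. Realizability of paired circles is decidable in polynomial time on each
fixed surface, NP-hard if the surface is part of the input, and undecidable if the genus
is left free. With triple points the problem is NP-hard already on $S^2$.
\end{abstract}

\maketitle

\section{Introduction}

We want to recognize, from curves drawn on a closed surface, whether some generic
immersion of the surface into $\R^3$ crosses itself exactly along those curves.
For disjoint circles in $S^2$ the answer is a parity criterion of Kalm\'ar \cite{Ka16}.
Two questions lie beyond it, one topological and one combinatorial.

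\begin{enumerate}
\item
When there are triple points, the double curves cross each other on the surface.
Which immersed curves occur? For $S^2$ this is the opening question of \cite{Ka16},
where it is motivated by projections of $2$-knots.
\item
Paired circles in $S^2$ are encoded by a tree with paired edges. On other surfaces
the tree becomes an arbitrary graph. Which paired graphs occur, and does interlacement
still decide the matter?
\end{enumerate}

\subsection*{Diagrams and realization}
Throughout, $F$ is a closed oriented surface, possibly disconnected, and all
$3$-manifolds are oriented. A {\it diagram} $D$ on $F$ consists of a generic immersion
$\gamma\colon\Lambda\to F$ of a closed $1$-manifold and a fixed point free involution
$\tau$ of $\Lambda$. We require that the crossings of $\gamma$ fall into triples
$p_1,p_2,p_3$ whose six preimages can be labelled $\la_{ij}$, $i\ne j$, with
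$\gamma(\la_{ij})=p_i$ and $\tau(\la_{ij})=\la_{ji}$. Diagrams are considered up to
homeomorphism.

A generic immersion $f\colon F\to M$ into a $3$-manifold {\it realizes} $D$ if the pairs
of distinct points with equal images are exactly the pairs
$(\gamma(\la),\gamma(\tau\la))$. If $M$ is not mentioned, then $M=\R^3$.
The {\it regions} of $D$ are the components of $F-\gamma(\Lambda)$. The {\it arcs} are
the components of $\Lambda$ minus the points $\la_{ij}$, so an arc may be a circle.
We write $e^*=\tau(e)$ for an arc $e$. The diagram is {\it stably realizable} if it becomes
realizable after handles are added to its regions, that is, after connected sums
with tori away from the curves. Further handles can always be added to a realization.

We call $D$ {\it connected} if the quotient of $F$ by the identifications
$\gamma(\la)\sim\gamma(\tau\la)$ is connected. All our questions and conditions can be
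examined one component at a time, so we assume connectedness whenever convenient.

\subsection*{Paired graphs}
A {\it system of paired circles} is a diagram without crossings in which we remember
which circles are paired but do not prescribe $\tau$. Its {\it paired graph} $G$ has a
vertex for each region and an edge for each circle, and the edges are arranged into pairs
$\{e,e^*\}$. The system is determined by $G$ and the genera of the regions.
A paired graph is {\it realizable} if it belongs to some realizable system.

\subsection*{The dual complex}

\begin{defn}[Admissible orientation]
An orientation $\om$ of $\Lambda$ is {\it admissible} if $\tau$ reverses it and, for each
triple, the ordered pairs of branches $(\la_{12},\la_{13})$, $(\la_{23},\la_{21})$,
$(\la_{31},\la_{32})$ cross with the same sign. The regions to the right and to the left
of an arc $e$ are denoted by $t(e)$ and $h(e)$.
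\end{defn}

For paired circles every orientation is admissible for some $\tau$, which is unique up to
isotopy. In this case $\om$ is just an orientation of the edges of $G$, the edge $e$
running from $t(e)$ to $h(e)$.

\begin{defn}[Dual complex]
The complex $K(D,\om)$ has a directed edge for each region, and for each pair of arcs
$\{e,e^*\}$ a square attached along
\begin{equation}\label{square}
t(e)\,h(e^*)\,h(e)^{-1}\,t(e^*)^{-1}.
\end{equation}
Endpoints of edges are identified only as far as is necessary to make these words closed
paths. We say that $D$ satisfies the {\it parity condition} if
$H^1(K(D,\om);\Z_2)=0$ for some admissible $\om$.
\end{defn}

The complex does not depend on the genera of the regions. Its $\Z_2$-cocycles are the
functions $\ph$ from the regions to $\Z_2$ with
$$\ph(t(e))+\ph(h(e))=\ph(t(e^*))+\ph(h(e^*))$$
for every arc $e$. We call these functions {\it even}. They do not depend on $\om$.

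\subsection*{Interlacement}
Let $G$ have the pairs $\{e_i,e_i^*\}$, $1\le i\le k$, and suppose that its vertices are
properly colored black and white. Let $b_i,w_i$ be the black and white ends of $e_i$,
and $b_i^*,w_i^*$ those of $e_i^*$.

\begin{defn}[Interlacement space]
The {\it interlacement space} $I\subset\Z_2^k\oplus\Z_2^k$ consists of the pairs
$(\psi,\mu)$ obtained from even functions $\ph$ by
$$\psi_i=\ph(b_i)+\ph(w_i),\qquad \mu_i=\ph(b_i)+\ph(b_i^*).$$
\end{defn}

If $G$ is a tree, then $\psi$ is arbitrary and determines $\ph$ up to a constant, so $I$ is
the graph of a matrix $Q$. For $i\ne j$ we have $Q_{ij}=1$ if and only if exactly one circle
of the $j$-th pair separates the two circles of the $i$-th pair. Thus, off the diagonal,
$Q$ is the incidence matrix $L$ of the directed interlacement graph of \cite{Ka16}.

\subsection*{Characterizing realizable diagrams}
Lippner \cite{Li04} characterized the realizable paired circles in $S^2$ by a sequence of
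double switch operations. Kalm\'ar \cite[Theorem~2.1]{Ka16} turned this into an
analogue of Rosenstiehl's criterion for Gauss codes \cite{RR78}: such a system is
realizable if and only if there is a vector $a\in\Z_2^k$ with
\begin{equation}\label{kalmar}
(L^2)_{ij}=L_{ij}(1+a_i+a_j)\quad\text{for all } i,j.
\end{equation}
Avvakumov \cite{Av12} gave a criterion for the intersection of two embedded spheres.
These are the closest results known to us, and Corollary~\ref{inter} below covers both
situations.

Diagrams with triple points go back to Johansson \cite{Jo35}, who determined when they
can be realized in {\it some} orientable $3$-manifold; see \cite{LV15} for closed
surfaces. Admissible orientations are a form of his condition. Dual graphs and dual
complexes have been used to study embeddings of $2$-complexes by Eto, Matsuzaki and Ozawa
\cite{EMO15} and by Carmesin \cite{Ca17}. Our main observation is that simple connectivity
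of the dual complex, which is easily seen to be necessary, is also sufficient once handles
are allowed. We do not use double switches or the results of \cite{Li04, Ka16}.

Section~2 states the results. Section~3 derives the main theorem from four propositions,
which are proved in Sections~4 and~5. Section~5 also contains the algorithm for a fixed
surface, and Section~6 contains the negative results.

\section{Main results}

\begin{thm}[Main theorem]\label{main}
Let $D$ be a connected diagram on a closed oriented surface $F$.
\begin{enumerate}[\rm (1)]
\item
$D$ is stably realizable in $\R^3$ if and only if $K(D,\om)$ is simply connected for some
admissible $\om$.
\item
$D$ is realizable in a $\Z_2$-homology sphere if and only if it satisfies the parity
condition. This condition amounts to a system of linear equations over $\Z_2$ and can be
tested in polynomial time.
\item
If $D$ has no crossings and each component of $F$ is a sphere or a torus, then $D$ is
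realizable in $\R^3$ if and only if it satisfies the parity condition.
\end{enumerate}
\end{thm}

In particular, a paired graph is realizable if and only if some orientation of its edges
makes all components of the dual complex simply connected. For paired circles the parity
condition has the following closed form.

\begin{cor}\label{inter}
A system of paired circles satisfies the parity condition if and only if its graph $G$ has
a proper black and white coloring for which there is a diagonal matrix $Y$ over $\Z_2$ with
\begin{equation}\label{invariant}
(\psi,\mu)\in I\ \Longrightarrow\ (\mu+Y\psi,\ \mu+Y\mu)\in I .
\end{equation}
If each component of $G$ contains at most one cycle, this is equivalent to realizability
in $\R^3$.
\end{cor}

\begin{rem}
For a tree, (\ref{invariant}) says $Q(Q+Y)=Q+YQ$, that is, $Q+Y$ is idempotent. So the
condition is that $L+\operatorname{diag}(a)$ be idempotent for some $a$. Entry by entry,
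this is Kalm\'ar's condition (\ref{kalmar}). Compare the matrix form of Rosenstiehl's
criterion in \cite{STZ07}.
\end{rem}

Neither hypothesis in part (3) of the main theorem can be dropped.

\begin{thm}\label{sharp}
The parity condition holds, but realizability in $\R^3$ fails, for
\begin{enumerate}[\rm (1)]
\item
a system of three pairs of circles on any $F$ with a component of genus at least $2$, and
\item
a diagram with crossings on $S^2$.
\end{enumerate}
\end{thm}

Nor can simple connectivity in part (1) be replaced by any condition that can be checked.

\begin{thm}\label{undec}
No algorithm decides whether a connected paired graph is realizable. Moreover, the least
genus of a surface realizing a realizable connected paired graph with $k$ pairs is not
bounded by any computable function of $k$.
\end{thm}

Finally we consider realizability on a prescribed surface, with no handles added. The input
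is a triangulated surface with the curves in its $1$-skeleton.

\begin{thm}\label{complexity}\
\begin{enumerate}[\rm (1)]
\item
For each fixed $F$, realizability of systems of paired circles on $F$ is decidable in
polynomial time.
\item
Realizability of systems of paired circles on connected surfaces of arbitrary genus is
NP-hard.
\item
Realizability of diagrams on $S^2$ is NP-hard.
\end{enumerate}
\end{thm}

Outside the range of Corollary~\ref{inter} we give no closed formula for realizability in
$\R^3$ without added handles. By (2) and (3), no general criterion for it can be tested
in polynomial time unless $\mathrm P=\mathrm{NP}$. The algorithm in (1) consults a finite
table depending on $F$, which we show to exist but do not compute. Non-orientable surfaces
are not treated.

\section{Proof of the main theorem}

Let $f$ realize a connected diagram $D$ in a closed connected $3$-manifold $M$. Put
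$X=f(F)$ and let $N$ be a regular neighborhood of $X$. We call $f$ {\it separating} if
distinct components of $\partial N$ lie in distinct components of $M-X$. In a
$\Z_2$-homology sphere every realization is separating, since otherwise some loop would
cross a component of $\partial N$ exactly once.

\begin{prop}\label{thick}
Every realization induces an admissible orientation $\om$, and $N=N(D,\om)$ is determined
by $D$ and $\om$. Every admissible $\om$ is induced by a separating realization. For a
separating realization, $\pi_1(M)$ maps onto $\pi_1(K(D,\om))$.
\end{prop}

\begin{prop}\label{tubes}
If $K(D,\om)$ is simply connected, then $D$ is stably realizable.
\end{prop}

\begin{prop}\label{surgery}
If $H^1(K(D,\om);\Z_2)=0$, then $N(D,\om)$ embeds in a $\Z_2$-homology sphere.
\end{prop}

\begin{prop}\label{tori}
Suppose that $D$ has no crossings and $F$ is a union of spheres and tori. If $N(D,\om)$
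embeds in a $\Z_2$-homology sphere, then it embeds in $S^3$.
\end{prop}

We postpone the proofs of these propositions and first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{main}]
Adding handles changes neither the admissible orientations nor the dual complexes. So the
necessity of all three conditions follows from Proposition~\ref{thick}, applied in $S^3$ or
in the given homology sphere. Sufficiency follows from Proposition~\ref{tubes} for (1), from
Proposition~\ref{surgery} for (2), and from Propositions~\ref{surgery} and~\ref{tori} for (3).

It remains to make the parity condition linear. Suppose an even function $\ph$ is the
coboundary of a function on the vertices of $K(D,\om)$, and let $s(v)$ be the value of that
function at the initial point of the edge $v$. The value at the terminal point is
$s(v)+\ph(v)$. Comparing values at the corners of (\ref{square}), we see that $\ph$ is a
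coboundary if and only if there is a function $s$ on the regions with
\begin{equation}\label{cob}
s(t(e))=s(t(e^*)),\qquad s(t(e))+s(h(e))=\ph(t(e^*))
\end{equation}
for all arcs $e$. (These equations for $e$ and $e^*$ account for three corners, and the
fourth follows because $\ph$ is even.)

Fix a reference orientation of $\Lambda$, with associated maps $t_0,h_0$. Let $x_e\in\Z_2$
record whether $\om$ differs from it on $e$. Admissibility of $\om$ is a system of affine
equations in $x$. Put $\psi_e=\ph(t_0e)+\ph(h_0e)=\psi_{e^*}$. The second equation of
(\ref{cob}) becomes
\begin{equation}\label{lin1}
s(t_0e)+s(h_0e)=\ph(t_0e^*)+\psi_e\,x_{e^*}.
\end{equation}
Given this, $s(t(e))=s(t_0e)+x_e\,\ph(t_0e^*)+\psi_e\,x_ex_{e^*}$. The quadratic term is
the same for $e$ and $e^*$, so the first equation becomes
\begin{equation}\label{lin2}
s(t_0e)+s(t_0e^*)=x_e\,\ph(t_0e^*)+x_{e^*}\,\ph(t_0e).
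\end{equation}
It is enough to let $\ph$ run through a basis of the even functions, with a separate unknown
$s$ for each. We obtain a linear system of polynomial size in $x$ and these unknowns.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{inter}]
Suppose $H^1(K(D,\om);\Z_2)=0$. By (\ref{cob}) for $\ph=1$, the graph $G$ has a proper
coloring in which $t(e)$ and $t(e^*)$ always have the same color. Hence we need only
consider orientations of the following kind: for some coloring, both edges of the $i$-th
pair run from black to white ($y_i=0$) or both run from white to black ($y_i=1$).

Take black to white as the reference orientation. Equations (\ref{lin1}) and (\ref{lin2}) read
\begin{gather*}
s(b_i)+s(w_i)=\ph(b_i^*)+y_i\psi_i,\qquad s(b_i^*)+s(w_i^*)=\ph(b_i)+y_i\psi_i,\\
s(b_i)+s(b_i^*)=y_i\mu_i .
\end{gather*}
Define $\ph'=s+\ph$ on the black vertices and $\ph'=s$ on the white ones. The equations say
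precisely that $\ph'$ is even and yields the element $(\mu+Y\psi,\mu+Y\mu)$ of $I$, where
$Y=\operatorname{diag}(y)$. This proves the first statement.

If each component of $G$ has at most one cycle, the system with the same graph and planar
regions lies on a union of spheres and tori. Apply Theorem~\ref{main}(3) to it and then
add the required handles.
\end{proof}

\section{Thickenings and tubes}

\begin{proof}[Proof of Proposition~\ref{thick}]
The orientations of $F$ and $M$ give a positive normal $n_p$ at each $p\in F$. If
$p=\gamma(\la)$ and $q=\gamma(\tau\la)$, orient $\Lambda$ at $\la$ by $n_q\x n_p$. Then $\tau$
reverses the orientation, and $h(e)$ lies on the positive side of the sheet containing
$e^*$. At a triple point we may take the normals $n_1,n_2,n_3$ to be orthonormal. The
branch $\la_{ij}$ has direction $n_j\x n_i$, and each of the three crossing signs equals
$\det(n_1,n_2,n_3)$. So the orientation is admissible.

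Conversely, let $\om$ be admissible. The following is Johansson's construction. For a triple
with common sign $\varepsilon$, take an oriented cube with an orthonormal frame
$n_1,n_2,n_3$ of determinant $\varepsilon$. Map a disk around $p_i$ to the plane $n_i^\perp$
so that $\la_{ij}$ gets the direction $n_j\x n_i$. By the sign condition the positive normal
of this disk is $n_i$. For a pair of arcs $e,e^*$ take the product of $e$ with a square.
Map strips around $e$ and $e^*$ onto the products of $e$ with the two midlines, compatibly
with $\tau$. There is a unique way to do this and to orient the product so that the left
side of each strip lies on the positive side of the other. Hence these pieces fit to the
cubes. Finally, thicken what is left of each region by $[-1,1]$. We obtain $N(D,\om)$. A
regular neighborhood of any realization inducing $\om$ decomposes into the same pieces
with the same gluings. Attaching a handlebody to each component of $\partial N$ gives a
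separating realization.

Four quadrants surround each double arc, and a meridian of the arc crosses the regions as
in (\ref{square}). The surface $\partial N$ consists of a negative and a positive copy of
each region, joined along these quadrants. Therefore its components are the vertices of
$K=K(D,\om)$, and the edge $v$ runs from the negative to the positive side of the region $v$.

Now let $f$ be separating, so that the vertices of $K$ are the components of $M-X$. A
generic path in $M$ determines an edge path in $K$, its {\it itinerary}. A generic homotopy
avoids the triple points. It changes the itinerary by a backtrack when the path becomes
tangent to a region, and across a square when the path passes through a double arc.
This defines a homomorphism $\pi_1(M)\to\pi_1(K)$. It is onto because the components of
$M-X$ are path connected, so that every closed edge path is the itinerary of a loop.
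\end{proof}

By a {\it move} on an edge path in a $2$-complex we mean the insertion or deletion of
a backtrack or of the boundary path of a $2$-cell, read from any corner in either direction.
A closed path is null-homotopic if and only if moves reduce it to a constant path. Thus
Proposition~\ref{tubes} follows from the next lemma, whose bound is needed in Section~6.

\begin{lem}\label{count}
Let $D$ have $n$ regions. Suppose every closed edge path of length at most $2n+1$ in
$K=K(D,\om)$ can be reduced to a constant path by at most $m$ moves. Then $D$ is realizable
after adding at most $4m(n+1-\chi(X))$ handles.
\end{lem}

\begin{proof}
Let $M$ be the union of $N=N(D,\om)$ and one handlebody for each boundary component. Let $H$
be the union of these handlebodies and $n$ tunnels through $N$, one crossing each region.
Then $H$ is a handlebody. The closure of $M-H$ is a thickening of $X$ with an open disk
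removed from each region. That polyhedron collapses to a graph, so we have a Heegaard
splitting of genus $n+1-\chi(X)$; compare \cite[Section~3.2]{Oz20}.

Take a spine of $H$ with one vertex in each attached handlebody and one edge through each
tunnel, the other edges being loops disjoint from $X$. Sliding along a spanning tree
turns it into a bouquet $\Theta$ of $n+1-\chi(X)$ circles, whose itineraries have length at
most $2n+1$. The complement $M-\Theta$ is an open handlebody and so embeds in $\R^3$.
It is therefore enough to make $X$ disjoint from $\Theta$ by isotoping $\Theta$ and adding
handles to regions. We show that each move on the itinerary of a circle of $\Theta$ can be
carried out in this way, leaving the other itineraries unchanged.

{\it Insertions.} At the relevant place the circle runs in a component $U$ of $M-X$. To insert
a backtrack, push a finger through $U$, avoiding the rest of $\Theta$, and across the required
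region. To insert the boundary of a square, push the finger to the required quadrant and
then across the double arc. Both are isotopies of $\Theta$.

{\it Deleting a backtrack.} A backtrack is a subarc $\alpha$ of the circle which leaves a
region $v$ and returns to $v$ on the same side, with its interior in a component $U$ of
$M-X$. Remove from $v$ two small disks around the ends of $\alpha$ and insert a thin tube
around $\alpha$. This adds an orientable handle to $v$, and the two intersection points
disappear. The double curves, $\om$ and $K$ are unchanged. The component $U$ loses a
neighborhood of an arc and stays connected. The inside of the tube is added to the component
on the other side of $v$, which it meets at both ends. So the realization is still
separating and the other itineraries are as before.

{\it Deleting the boundary of a square.} Insert its inverse and delete four backtracks.

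Each move costs at most four handles. When all itineraries are constant,
$X\subset M-\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{surgery}]
Homology is taken with $\Z_2$ coefficients. Start from any separating realization in $M$
inducing $\om$. We claim that $H_1(M)$ is generated by loops in $M-X$. Since $H_1(K)=0$, the
itinerary of a loop is a sum of boundaries of squares mod $2$. Adding meridians of the
corresponding double arcs gives a homologous cycle which crosses every region an even number
of times. Two crossings of a region can be replaced by the two parallel copies of a path
joining them in that region. This proves the claim.

If $H_1(M)\neq0$, choose a knot $J\subset M-X$ with $[J]\ne0$. By duality some closed
surface meets $J$ an odd number of times, so the meridian of $J$ vanishes in $H_1(M-J)$, and
$H_1(M-J)\cong H_1(M)$. An integral surgery on $J$ therefore produces a manifold with first
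homology $H_1(M)/\langle[J]\rangle$. The realization remains separating and induces the
same $\om$. Repeating the step, we reach $H_1(M)=0$.
\end{proof}

\section{Compressing along double circles}

In this section diagrams have no crossings and need not be connected. The manifold $M$ is
a $\Z_2$-homology sphere, so no loop in $M$ crosses a closed surface exactly once. Note
that a compact $3$-manifold without closed components embeds in $S^3$ if and only if each
component does.

\begin{lem}\label{handle}
Let $W\subset M$ be a compact $3$-dimensional submanifold without closed components, and
let $W^+\subset M$ be obtained from it by attaching a $1$-handle. If $W$ embeds in $S^3$,
then so does $W^+$.
\end{lem}

\begin{proof}
Suppose the handle joins two components of $W$. Embed them in disjoint balls, preserving
orientations, with the relevant boundary components outermost, and join them by a handle.

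Suppose both feet lie on one component $W_0$. They lie on the same component of
$\partial W_0$, for otherwise the core of the handle closes up in $W_0$ to a loop crossing a
boundary component once. Embed $W_0$ in $S^3$ and attach a handle in the adjacent
complementary component. The result is the required manifold, since there is only one way to
attach an orientable $1$-handle along a connected boundary surface.
\end{proof}

Suppose some region $R$ is a disk, bounded by the circle $e$. Forget $e$ and $e^*$, and
compress $F$ along $e^*$. The remaining circles keep their pairing and orientations. Repeat
this until no region is a disk, and call the result $D'$. The process can be carried out on
the paired graph and the genera, without reference to $\om$.

\begin{lem}\label{compress}
If $N(D,\om)\subset M$, then $N(D',\om)$ embeds in $M$, and one of these two manifolds embeds
in $S^3$ if and only if the other does.
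\end{lem}

\begin{proof}
It suffices to treat one step. Let $B_r$ be the plane disk of radius $r$. Near the image
of $R$, the set $X$ looks like
$(B_2\x\{0\})\cup(\partial B_1\x[-1,1])$. Replacing
$\partial B_1\x[-\varepsilon,\varepsilon]$ by $B_1\x\{\pm\varepsilon\}$ gives a realization
$X'$ of the compressed diagram in a small neighborhood of $X$. Conversely, up to isotopy
$X$ is obtained from $X'$ by adding a thin tube along
$\{0\}\x[-\varepsilon,\varepsilon]$. This segment crosses $X'$ once in its interior. So $X$
lies in a regular neighborhood of $X'$ with two $1$-handles attached, and
Lemma~\ref{handle} applies.
\end{proof}

We now describe $N'=N(D',\om)\subset M$. A region which is a closed surface gives a
component of $N'$ that embeds in $S^3$, and we discard it. The other regions are annuli or
have negative Euler characteristic; we call the latter {\it large}. Form a $4$-valent graph
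$\Gamma$ with a vertex for each double circle, an edge for each annulus, and a {\it leg}
(a free half-edge) for each boundary circle of a large region.

A neighborhood of the union of the double circles and the annuli is a circle bundle over a
surface $\Sigma$, which is a thickening of $\Gamma$. The preimage of a non-separating simple
closed curve in $\Sigma$ would be a closed surface crossed once by some loop. Hence every
component $\Sigma_j$ of $\Sigma$ is planar, and the orientable bundle over it is
$\Sigma_j\x S^1$. The manifold $N'$ is obtained from these products by attaching
$R\x[-1,1]$, for each large region $R$, along vertical annuli corresponding to the legs.

\begin{proof}[Proof of Proposition~\ref{tori}]
Compression turns a union of spheres and tori into another such union. As $D'$ has no disk
regions, counting Euler characteristics shows that it has no large regions either. So $N'$
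is a disjoint union of products $\Sigma_j\x S^1$ with $\Sigma_j$ planar. These embed in $\R^3$
as solids of revolution. Apply Lemma~\ref{compress}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexity}\,{\rm(1)}]
We may assume that the system is connected. Encode orientations by vectors $x$ as in
Section~3. Those with $H^1(K;\Z_2)=0$ form a possibly empty affine subspace $A$, which is
found from (\ref{lin1}) and (\ref{lin2}) in polynomial time. By Propositions~\ref{thick}
and~\ref{surgery} and Lemma~\ref{compress}, we must decide whether $N'=N'(x)$ embeds in $S^3$
for some $x\in A$. The graph $\Gamma$ does not depend on $x$, and we may discard its
components without legs. Compression does not increase the total genus. So the number of
large regions, their genera, and the number of legs are bounded in terms of $F$.

Choose a spanning tree $T_j$ in each component $\Gamma_j$ of $\Gamma$. Direct the fiber over
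its root by the reference orientation of one of the two circles there, and transport this
direction along $T_j$. This orients the fibers of $\Sigma_j\x S^1$, and hence also
$\Sigma_j$. Define the {\it type} of $x$ to consist of
\begin{enumerate}[(i)]
\item the large regions, and the distribution of their boundary circles among the $\Sigma_j$,
\item for each leg, whether the fiber is directed as the boundary of the large region, and
\item the distribution and cyclic order of the legs on the circles of $\partial\Sigma_j$.
\end{enumerate}
For fixed $F$ there are finitely many types. The manifold $N'(x)$ is determined by the type
and the numbers $n_j$ of boundary circles of $\Sigma_j$ without legs. These numbers can be
computed from the type and $\chi(\Gamma_j)$, because $\Sigma_j$ is planar.

Increasing $n_j$ removes an open solid torus from $N'$. So for each type the set of vectors
$(n_j)$ for which $N'$ embeds in $S^3$ is closed upwards. By Dickson's lemma it has finitely
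many minimal elements. The list of these elements, for all types, is a finite table
depending only on $F$. It remains to find the types that occur for $x\in A$.

The identification of $e$ with $e^*$ depends on $x$ only through $x_e+x_{e^*}$. Hence the
direction of each fiber, and in particular (ii), is an affine function of $x$. The cyclic
order at a vertex of $\Gamma$ is $t(e),h(e^*),h(e),t(e^*)$ or its reverse, according to
whether the fiber is directed as $e$ is. This order is also reversed by changing $x_e$ or
$x_{e^*}$. So it too is given by an affine function of $x$.

A neighborhood of $T_j$ in $\Sigma_j$ is a disk. The legs and the ends of the other edges
lie on its boundary. The cyclic order $[a,b,c]\in\Z_2$ of three of these half-edges is read
off at the vertex where the three paths in $T_j$ meet, so it is affine in $x$. Since
$\Sigma_j$ is planar, it is obtained from the disk by attaching pairwise unlinked bands.
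Two legs $a,b$ therefore lie on the same boundary circle if and only if no band separates
them, that is, $[a,d,b]=[a,d',b]$ for every band with ends $d,d'$. This defines an affine
subspace. Legs on the same boundary circle inherit their cyclic order from the disk.

Thus the type of $x$ is determined by which of a bounded number of explicit affine subspaces
contain $x$. For each pattern of membership, the number of $x\in A$ with that pattern is
computed in polynomial time by inclusion--exclusion and Gaussian elimination.
\end{proof}

\section{Beyond the parity condition}

We begin with genus two. The obstruction is torsion, as in \cite{EMO15}.

\begin{proof}[Proof of Theorem~\ref{sharp}\,{\rm(1)}]
Let $G$ have black vertices $b,b^*$ and white vertices $w_i$, $i\in\Z_3$, and pair the edge
$bw_i$ with $b^*w_{i+1}$. With planar regions the surface has genus $2$. Handles and empty
components can be added to obtain any $F$ as in the statement.

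If both edges of every pair point to the same color, the cocycles of $K$ over a field are
the solutions of
$$\ph(w_i)-\ph(b)=\ph(w_{i+1})-\ph(b^*),\qquad i\in\Z_3 .$$
Over $\Z_2$ these are the functions constant on each color class. Then $\mu=0$, and
(\ref{invariant}) holds with $Y=0$. So the parity condition is satisfied.

Now let $\om$ be any orientation with $H^1(K;\Z_2)=0$. It has the above form, by the proof of
Corollary~\ref{inter}. The cocycles have dimension $2$ over $\Z_2$ and dimension $3$ over
$\Z_3$, while the dimension of the coboundaries does not depend on the field. Hence
$H^1(K;\Z_3)\ne0$. By Theorem~\ref{main}(1) the system is not even stably realizable.
\end{proof}

\subsection*{Joining components}
Suppose two different components of an immersed surface meet along a double arc. Choose a
quadrant there and small disks in the regions $a,a'$ which bound it. Replace each disk by the
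surface of revolution of a plane arc with one curl, the curl lying in the quadrant. The
image of the disk is now a creased disk together with a torus, which touches it along a new
double circle. Connect the two tori by a tube inside the quadrant.

This operation, which we call {\it joining}, replaces the two components by their connected
sum. The new regions are a four-holed sphere $\beta$ and two disks $c,c'$. The circle between
$a$ and $\beta$ is paired with the circle between $\beta$ and $c$, and likewise for $a',c'$.
In any realization of the new diagram, $c$ and $c'$ close up the new boundary circles of $a$
and $a'$. So erasing $\beta$ and rounding two creases gives a realization of the old diagram.
The same holds for stable realizations.

\subsection*{Paired graphs from presentations}
Let $Z$ be a finite connected $2$-dimensional simplicial complex in which every vertex link
is connected and contains an edge. Define a paired graph $G_Z$ as follows. Its vertices are
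the pairs $(v,\sigma)$, where $v$ is a vertex of $Z$ and $\sigma$ is a vertex or an edge of the
link of $v$. For each ordered triangle $(u,v,w)$ of $Z$ there is an edge from $(v,u)$ to
$(v,uw)$, and it is paired with the edge from $(w,u)$ to $(w,uv)$. Let $\om_0$ be the
orientation just indicated. The components of $G_Z$ correspond to the vertices $v$ of $Z$;
each is the barycentric subdivision of a link.

\begin{lem}\label{nerve}
The complex $K(G_Z,\om_0)$ is the subdivision of $Z$ which cuts each triangle into three
squares. The paired graph $G_Z$ is realizable if and only if $Z$ is simply connected.
\end{lem}

\begin{proof}
Regard $(v,\sigma)$ as the segment from the barycenter of $\sigma$ to that of
$\sigma\cup\{v\}$. The word (\ref{square}) then runs through the barycenters of
$u,uv,uvw,uw$, so it bounds a square of the subdivision. The vertex links of the subdivision
are the links of $Z$, graphs $K_{2,r}$ with $r\ge1$, and triangles. They are connected, so
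the squares force all the identifications of endpoints. This proves the first statement.
By Theorem~\ref{main}(1), $G_Z$ is realizable if $Z$ is simply connected.

Conversely, take a realization in $\R^3$. No pair lies within one component of $G_Z$, so the
component of $F$ belonging to a vertex $w$ maps to an embedded closed connected surface
$S_w$. Consider the images of the regions $(v,\sigma)$ with $w\in\sigma$, together with the
circles between them. Their union $E_w$ is disjoint from $S_w$. If $uv$ is an edge of the
link of $w$, the four regions $(v,w)$, $(v,wu)$, $(u,w)$, $(u,wv)$ meet along one double
circle. Since the link is connected, $E_w$ is connected and lies on one side of $S_w$.

Orient each $S_w$ so that this is its positive side. The circle between $(v,u)$ and $(v,uw)$
is paired with a circle of $S_w$, and $(v,uw)$ lies in $E_w$. So the induced orientation is
$\om_0$, and $Z$ is simply connected by Proposition~\ref{thick}.
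\end{proof}

Let $G_Z^+$ be obtained from $G_Z$ by one joining for each edge $vw$ of a spanning tree of
$Z$, performed at a chosen double circle of $S_v\cap S_w$. This graph is connected, and it is
realizable if and only if $G_Z$ is.

Given a finite presentation $P$ with at least one generator, add the relators
$xyy^{-1}x^{-1}$ for all letters $x,y$ (generators or their inverses). The group is unchanged.
In the presentation complex every point now has a connected link containing an edge. So the
second barycentric subdivision $Z(P)$ of this complex satisfies our assumptions on $Z$.

\begin{proof}[Proof of Theorem~\ref{undec}]
The graph $G^+_{Z(P)}$ is realizable if and only if $P$ presents the trivial group. This is
undecidable by the Adian--Rabin theorem, see \cite[Section~3]{Mi92}.

For prescribed genera, realizability means that one of the finitely many manifolds
$N(D,\om)$ embeds in $S^3$. Whether a compact triangulated $3$-manifold embeds in $S^3$ is
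decidable \cite{MSTW18}. A computable bound on the genus would thus make realizability of
connected paired graphs decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexity}\,{\rm(2)}]
There is a finitely presented group $\Pi$ with polynomial Dehn function and NP-complete word
problem \cite{SBR02}. The Adian--Rabin construction, in the form of
\cite[Section~3]{Mi92}, associates to a word $w$ a presentation $P_w$ which defines the
trivial group if and only if $w=1$ in $\Pi$. It adds three generators and finitely many
relators to the presentation of $\Pi$. The word $w$ enters just one of these relators, in a
single commutator, and everything else is independent of $w$. So $Z=Z(P_w)$ has $O(|w|)$
simplices.

Suppose $w=1$ in $\Pi$. Then polynomially many moves reduce $w$ to the empty word. Hence each
relator of the fixed presentation $P_\emptyset$ can be reduced, in the complex of $P_w$, by
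polynomially many moves. As $P_\emptyset$ defines the trivial group, the same is true of each
generator.

The complex $K=K(G_Z,\om_0)$ subdivides each $2$-cell of the presentation complex into
$O(|w|)$ squares. In such a subdivided disk a closed path of length $\ell$ can be reduced by a
number of moves polynomial in $\ell$ and $|w|$: write it as a product of at most $\ell$
fundamental cycles of a spanning tree, each of which encloses $O(|w|)$ squares. So a closed
path of length $\ell$ in $K$ can be pushed into the $1$-skeleton of the presentation complex,
and then reduced letter by letter, with polynomially many moves. Apply Lemma~\ref{count},
starting with planar regions. We get a polynomial $p$ such that, whenever $w=1$, the graph
$G_Z$ is realizable with all regions of genus $p(|w|)$.

For an arbitrary $w$, give all regions of $G_Z$ this genus and perform the joinings. This
produces, in polynomial time, a system of paired circles on a connected surface. It is
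realizable if $w=1$. If $w\neq1$ it is not, by Lemma~\ref{nerve}.
\end{proof}

\subsection*{Spheres with triple points}
The next lemma is modelled on the constructions of filling Dehn spheres by Montesinos and
Vigara, see \cite{LV15} and the references there.

\begin{lem}\label{sphere}
Given a compact connected triangulated $3$-manifold $W$ with nonempty boundary, one can
construct in polynomial time a diagram on $S^2$ which is realizable in $W$, and which is
realizable in $\R^3$ if and only if $W$ embeds in $S^3$.
\end{lem}

\begin{proof}
After subdividing, $W$ is a full subcomplex of a simplicial triangulation of its double $M$.
Let $t_v$ denote the barycentric coordinates on $M$. For each vertex $v$ of $W$ take the sphere
$S_v=\{t_v=1/5\}$. These spheres are in general position, with one double circle for each edge
of $W$ and two triple points for each triangle. After smoothing they realize a diagram $D_0$.
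Their union $X_0$ lies in a regular neighborhood of $W$, which is homeomorphic to $W$.
Let $N_0$ be a regular neighborhood of $X_0$.

For a simplex $\sigma$ of $W$, consider the set where $t_v\ge1/5$ for $v\in\sigma$ and
$t_v\le1/5$ for the other vertices of $W$. It is a cone from the barycenter of $\sigma$ over
a sphere contained in $X_0$, hence a ball. These balls cover $W$, since each point of $W$ has
a coordinate at least $1/4$. So $W$ lies in a manifold obtained by filling boundary spheres
of $N_0$ with balls. By Alexander's theorem, an embedding of $N_0$ in $S^3$ extends over these
balls and gives an embedding of $W$.

Compare two admissible orientations of $D_0$. At a triple point, the three crossing signs
remain equal only if all three double curves are reversed or none is. Any two edges of $W$
are connected by a chain of triangles, so the two orientations are equal or opposite.
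Reversing $\om$ only reverses the orientation of $N(D_0,\om)$. Thus every realization of
$D_0$ has a neighborhood homeomorphic to $N_0$. In particular, if $D_0$ is realizable in
$\R^3$, then $W$ embeds in $S^3$.

Finally, join the spheres along the edges of a spanning tree of $W$. We get an immersed
sphere in a regular neighborhood of $W$. Its diagram $D$ is built from fixed local models,
hence in polynomial time. If $W$ embeds in $S^3$, then $D$ is realizable. If $D$ is realizable,
then so is $D_0$, and $W$ embeds in $S^3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{sharp}\,{\rm(2)} and~\ref{complexity}\,{\rm(3)}]
Let $W$ be the lens space $L(3,1)$ with an open ball removed. It lies in a $\Z_2$-homology
sphere, so the diagram of Lemma~\ref{sphere} satisfies the parity condition. But $W$ does not
embed in $S^3$, since $H_1(W;\Z)$ has torsion. This proves Theorem~\ref{sharp}(2).

By de Mesmay, Rieck, Sedgwick and Tancer \cite{MRST20}, it is NP-hard to decide whether a
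triangulated connected orientable $3$-manifold bounded by tori embeds in $S^3$. Together
with Lemma~\ref{sphere} this proves Theorem~\ref{complexity}(3).
\end{proof}

\begin{rem}
Give the spheres $S_v$ distinct constant heights, perturb the height on each curl, and
interpolate along the tubes. This defines a function on $S^2$ separating all points which
$D$ identifies, so every realization of $D$ lifts to an embedding into $\R^4$. Hence it is also
NP-hard to decide whether a diagram comes from the projection of a $2$-knot.
\end{rem}

\end{document}
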